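\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{lemmaC}{Lemma C}
\newtheorem*{propositionD}{Proposition D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CondAn}{\mathrm{CondAn}^{\mathrm{light}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator*{\colim}{colim}

\title{Smooth $p$-adic analytic Artin stacks and reduction modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

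\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kaminski's theorem, formerly
\cite[Conjecture~5.17]{Clausen}, that every smooth $p$-adic analytic Artin
stack has an \'etale cover by light profinite anima. In suitable coordinates
around a unit, the structure maps of a $p$-adic Lie groupoid are
$1$-Lipschitz. A small ball is therefore an open subgroupoid, and its
reductions modulo $p^n$ are finite groupoids. The realizations of these balls
form the required cover. The proof works over every nonarchimedean local
field, and the finite groups that occur are $p$-groups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{Clausen}, Clausen attaches a light condensed anima $L(X)$ to every
stack $X$ on $p$-adic manifolds, by means of the colimit-preserving functor
\[
L\colon \Sh(\Man_{\QQ_p})\longrightarrow \CondAn
\]
that forgets the analytic structure of a manifold. He conjectured the
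following description of $L(X)$, and Kaminski \cite{Kaminski} proved it.

\begin{theoremA}[{\cite[Conjecture~5.17]{Clausen}, \cite[Theorem~A]{Kaminski}}
-- Theorem~\ref{thm:main} in the text]
If $X$ is a smooth $p$-adic analytic Artin stack, then $L(X)$ has an \'etale
cover by light profinite anima.
\end{theoremA}

The purpose of this paper is to give a simpler proof. We also obtain a little
more: $\QQ_p$ can be replaced by any nonarchimedean local field of residue
characteristic $p$, and each member of the cover is the limit of an explicit
tower of finite groupoids whose automorphism groups are $p$-groups.

Kaminski's proof, the only earlier one known to us, is mainly topological. He
presents $X$ by a groupoid and shrinks it to a compact one, using a van
Dantzig theorem for groupoids. He then passes to a skeleton by a continuous
selection theorem, and builds finite quotients of the skeleton out of normal
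subgroupoids and collapse maps \cite[\S3.4]{Kaminski}. A Whitehead theorem for
pyknotic spaces and a cocompactness criterion for lightness complete the
argument \cite[\S\S3.1, 3.2, 3.5]{Kaminski}. We keep his plan of passing to an
open subgroupoid and approximating by finite groupoids, but need none of these
tools. Instead we read off both the subgroupoid and its finite quotients from
a single analytic chart. There are two steps.

\smallskip\noindent
\textbf{Step 1: Reduction modulo $p^n$.}
In coordinates for which the source map is a projection, the groupoid axioms
become identities between three power series. After rescaling, these series
preserve a small ball and all congruences on it. This gives the following.

\begin{theoremB}[Theorem~\ref{thm:standard} in the text]
Every object of a $p$-adic Lie groupoid lies in an open subgroupoid of the
form $\ZZ_p^{a+b}\rightrightarrows\ZZ_p^a$ whose structure maps descend, for
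every $n$, to a groupoid structure on
$(\ZZ/p^n)^{a+b}\rightrightarrows(\ZZ/p^n)^a$.
\end{theoremB}

For groups this is classical: an analytic group has an open \emph{standard}
subgroup, which is filtered by congruence subgroups
\cite[Part~II, Ch.~IV, \S\S8--9]{Serre}. Clausen applies the same rescaling to
families of Lie groups \cite[Lemma~5.14 and the discussion after it]{Clausen},
and Heuer and Xu use a similar argument for smooth relative groups over adic
spaces \cite[\S3.1]{HeuerXu}. Our observation is that the method applies to a
whole groupoid, provided that one shrinks and reduces the objects together
with the arrows.

\smallskip\noindent
\textbf{Step 2: Passage to realizations.}
Write $|G|\in\CondAn$ for the geometric realization of a topological groupoid
$G$. Two short arguments with \v{C}ech nerves turn Theorem~B into Theorem~A.

\begin{lemmaC}[Lemma~\ref{lem:etale} in the text]
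If $H$ is an open subgroupoid of a $p$-adic Lie groupoid $G$, then
$|H|\to|G|$ is \'etale.
\end{lemmaC}

\begin{propositionD}[Proposition~\ref{prop:limit} in the text]
Geometric realization commutes with limits of towers of finite groupoids.
\end{propositionD}

Both have counterparts in \cite{Kaminski}. Lemma~C is proved there for wide
subgroupoids, through Godement's criterion (\S3.4), and for restrictions to
open balls (\S4). A pyknotic form of Proposition~D is proved for skeletal
groupoids by comparing homotopy groups (\S3.5). We prove both directly, and
use no result of \cite{Kaminski}. Since Step~1 relies on analyticity, we do
not recover Kaminski's intermediate results on general topological groupoids.

\smallskip\noindent
\textbf{Organization.}
Definitions and quoted facts are collected in Section~\ref{sec:background}.
Theorem~B, Lemma~C and Proposition~D are proved in Section~\ref{sec:prep},
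independently of one another. Theorem~A is deduced in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

The material of this section is standard or taken from \cite{Clausen}.
Throughout, $F$ is a nonarchimedean local field with ring of integers $\OO$,
uniformizer $\varpi$ and residue characteristic $p$. We give $F^d$ the maximum
norm.

\subsection{Light condensed anima}

A \emph{light profinite set} is the limit of a tower of finite discrete
spaces. This class of spaces is stable under countable limits and passage to
closed subspaces. The $\infty$-topos $\CondAn$ of \emph{light condensed anima}
consists of the hypercomplete sheaves of anima on light profinite sets, the
covers being the finite jointly surjective families
\cite[Definitions~4.2 and~4.6]{Clausen}.

We regard an anima as a constant sheaf, and a topological space $T$ as the
sheaf of continuous maps to $T$. The latter assignment preserves limits. We
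call the effective epimorphisms of $\CondAn$ \emph{surjections}. Thus $Y\to Z$
is surjective if and only if every map $S\to Z$ from a light profinite set
lifts to $Y$ after composing with some surjection $S'\to S$ of light profinite
sets. For example, an open cover $\{T_i\}$ of a space $T$ gives a surjection
$\coprod T_i\to T$, because every open cover of $S$ is refined by a finite
clopen partition.

Let $G=(G_1\rightrightarrows G_0)$ be a topological groupoid, with source $s$,
target $t$ and units $1_y$. The product $hg$ is defined when $s(h)=t(g)$. The
\emph{geometric realization} $|G|$ is the colimit in $\CondAn$ of the nerve of
$G$. Equivalently, it is the sheafification of the presheaf that sends $S$ to
the ordinary groupoid $G(S)=(G_1(S)\rightrightarrows G_0(S))$. We use two
facts that hold in every $\infty$-topos
\cite[Theorem~6.1.0.6 and \S6.2.3]{HTT}.
\begin{itemize}
\item[(R1)] The map $G_0\to|G|$ is surjective, and its \v{C}ech nerve is the
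nerve of $G$. In particular $G_0\times_{|G|}G_0\simeq G_1$.
\item[(R2)] The target of a surjection is the colimit of its \v{C}ech nerve.
\end{itemize}

\begin{definition}[{\cite[Example~4.24]{Clausen}}]
A \emph{light profinite anima} is the limit in $\CondAn$ of a tower of
$\pi$-finite anima.
\end{definition}

A groupoid is \emph{finite} if it has finitely many objects and arrows. Its
realization is then its classifying anima, which is $\pi$-finite.

\subsection{\texorpdfstring{$p$}{p}-adic analytic smooth Artin stacks}

Let $\Man_F$ be the category of $F$-analytic manifolds. As in
\cite[\S2]{Clausen}, these need not be Hausdorff or paracompact. A
\emph{submersion} is a map that is locally a projection $U\times V\to U$
followed by an open inclusion. In particular it has a local section through
every point of its domain. Pullbacks of submersions exist in $\Man_F$, and are
also pullbacks of topological spaces. By \cite[Proposition~5.3]{Clausen},
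there is a unique colimit-preserving functor
\[
L\colon\Sh(\Man_F)\longrightarrow\CondAn
\]
extending the functor that takes a manifold to its underlying space.

\begin{definition}[{\cite[Definition~5.11]{Clausen}}]
An object $X\in\Sh(\Man_F)$ is an \emph{$F$-analytic smooth Artin stack} if
there is an effective epimorphism $M\to X$ from a manifold such that
$M\times_XN\to N$ is a submersion of manifolds for every manifold $N$ over
$X$.
\end{definition}

An \emph{$F$-Lie groupoid} is a groupoid in $\Man_F$ whose source and target
maps are submersions. A subgroupoid $H\subseteq G$ is \emph{open} if $H_0$ is
open in $G_0$ and $H_1$ is open in $G_1$. We do not require $H_0=G_0$.

If $M\to X$ is as in the definition, its \v{C}ech nerve is the nerve of the
$F$-Lie groupoid $G=(M\times_XM\rightrightarrows M)$, and has colimit $X$.
Applying $L$ gives
\begin{equation}\label{eq:presentation}
L(X)\simeq|G|.
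\end{equation}

\subsection{\'Etale locality}

\begin{definition}[{\cite[Theorem~4.15 and Definition~4.16]{Clausen}}]
A map $Y\to Z$ in $\CondAn$ is \emph{\'etale} if, for every tower $(S_n)$ of
light profinite sets with limit $S$, the map
\[
\colim_nY(S_n)\longrightarrow Y(S)\times_{Z(S)}\colim_nZ(S_n)
\]
is an equivalence. An \emph{\'etale cover} of $Z$ is a family of \'etale maps
$Y_i\to Z$ for which $\coprod Y_i\to Z$ is surjective.
\end{definition}

We need three properties of \'etale maps.
\begin{itemize}
\item[(E1)] A map $Y\to Z$ is \'etale if its pullback along some surjection
$Z'\to Z$ is \'etale.
\item[(E2)] The objects \'etale over $Z$ are closed under colimits in
$\CondAn_{/Z}$.
\item[(E3)] The inclusion of an open subset $V$ of a topological space $T$ is
\'etale.
\end{itemize}
The first two are parts (4) and (2) of \cite[Lemma~4.17]{Clausen}. For (E3),
the map in the definition is an injection of sets. To see that it is onto, let
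$S_n\to T$ be a map whose composite with $S\to S_n$ lands in $V$. The
preimages of $T\setminus V$ in the $S_m$, $m\ge n$, form a tower of compact
Hausdorff spaces with empty limit, so one of them is empty.

\section{Preparatory Theorems}\label{sec:prep}

\subsection{Standard subgroupoids}

The only analysis we need is the following familiar estimate.

\begin{lemma}\label{lem:lipschitz}
Let $f$ be an analytic map from a neighborhood of $0\in F^d$ to $F^e$. Suppose
that $f(0)=0$ and that the linear part of $f$ at $0$ has coefficients in
$\OO$. Then, for all sufficiently small $r>0$,
\[
\|f(z)-f(z')\|\le\|z-z'\|\qquad\text{whenever }\|z\|,\|z'\|\le r.
\]
\end{lemma}

\begin{proof}
Choose $R,C>0$ such that $f(z)=\sum_{\alpha\neq0}c_\alpha z^\alpha$ for
$\|z\|\le R$, with $\|c_\alpha\|\le CR^{-\deg\alpha}$. Let
$r\le\min(R,R^2/C)$, and fix $\alpha$ of degree $k$. Changing one factor of
the monomial at a time gives
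\[
|z^\alpha-z'^{\alpha}|\le r^{k-1}\|z-z'\|.
\]
Moreover $\|c_\alpha\|r^{k-1}\le1$. For $k=1$ this is the hypothesis, and for
$k\ge2$ the left side is at most $(Cr/R^2)(r/R)^{k-2}$. Now sum over $\alpha$,
using the ultrametric inequality.
\end{proof}

We apply it to the structure maps of a groupoid.

\begin{theorem}[Standard subgroupoids]\label{thm:standard}
Let $G$ be an $F$-Lie groupoid and let $x\in G_0$. There are an open
subgroupoid $H\subseteq G$ with $x\in H_0$, a ball $B=\varpi^N\OO$, and charts
$H_0\cong B^a$ and $H_1\cong B^{a+b}$ with the following property. For each
$n\ge0$, the structure maps of $H$ descend to a finite groupoid
\[
H^{(n)}=\bigl(B_n^{a+b}\rightrightarrows B_n^a\bigr),
\qquad B_n:=B/\varpi^nB,
\]
whose automorphism groups are $p$-groups. In particular
$H=\varprojlim_nH^{(n)}$ as topological groupoids.
\end{theorem}

\begin{proof}
\textbf{Step 1: Coordinates.}
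Choose a chart of $G_0$ centered at $x$, with values in $F^a$. Since $s$ is a
submersion, $G_1$ has a chart around $1_x$ of the form $(s,\nu)$, with values
in $F^a\times F^b$. Shrink it and replace $\nu(g)$ by $\nu(g)-\nu(1_{s(g)})$.
In the resulting coordinates $(y,v)$ we have
\begin{equation}\label{eq:su}
s(y,v)=y,\qquad 1_y=(y,0).
\end{equation}
Near the origin, the other structure maps then have the form
\begin{equation}\label{eq:tmi}
\begin{aligned}
t(y,v)&=\tau(y,v),\\
(\tau(y,v),w)\cdot(y,v)&=(y,\mu(y,v,w)),\\
(y,v)^{-1}&=(\tau(y,v),\iota(y,v)),
\end{aligned}
\end{equation}
where $\tau,\mu,\iota$ are analytic and vanish at the origin. The groupoid
axioms give the identities
\begin{equation}\label{eq:axioms}
\begin{gathered}
\tau(y,0)=y,\qquad \mu(y,v,0)=v=\mu(y,0,v),\qquad \mu(y,v,\iota(y,v))=0,\\
\tau(y,\mu(y,v,w))=\tau(\tau(y,v),w),\\
\mu(y,\mu(y,v,w),u)=\mu(y,v,\mu(\tau(y,v),w,u)).
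\end{gathered}
\end{equation}
By the first line, the linear parts of $\tau$, $\mu$ and $\iota$ are
\[
y+Av,\qquad v+w,\qquad -v,
\]
for some matrix $A$ over $F$. Replacing the coordinate $v$ by $\varpi^{-k}v$
preserves \eqref{eq:su} and replaces $A$ by $\varpi^kA$. Taking $k$ large, we
may assume that all three linear parts have coefficients in $\OO$.

\smallskip\noindent
\textbf{Step 2: The subgroupoid.}
By Lemma~\ref{lem:lipschitz}, we can choose $B=\varpi^N\OO$ so small that
$B^a$ and $B^{a+b}$ lie in our charts and that, for $y\in B^a$ and
$v,w\in B^b$, formulas \eqref{eq:su} and \eqref{eq:tmi} hold and
$\tau,\mu,\iota$ are $1$-Lipschitz. As these maps vanish at the origin, their
values there have all coordinates in $B$. Hence
\[
H_0:=B^a,\qquad H_1:=B^{a+b}
\]
is an open subgroupoid of $G$, and \eqref{eq:axioms} holds for all $y\in B^a$
and $u,v,w\in B^b$.

\smallskip\noindent
\textbf{Step 3: The finite quotients.}
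A $1$-Lipschitz map preserves congruence modulo $\varpi^nB$. So
$\tau,\mu,\iota$ descend to maps between powers of $B_n$, and these still
satisfy \eqref{eq:axioms} because $B\to B_n$ is onto. Define $H^{(n)}$ by
formulas \eqref{eq:su} and \eqref{eq:tmi}. Composition is defined on all
composable pairs, since every arrow with source $\tau(y,v)$ is
$(\tau(y,v),w)$ for a unique $w\in B_n^b$. The identities \eqref{eq:axioms}
say that $H^{(n)}$ is a category in which every arrow has a left inverse, and
such a category is a groupoid. The reduction maps are functors, and
$H=\varprojlim H^{(n)}$ because $B=\varprojlim B_n$.

Finally, the automorphism group of an object $y$ of $H^{(n)}$ acts freely on
$s^{-1}(y)\cong B_n^b$ by precomposition. The cardinality of this set is a
power of $p$, so the group is a $p$-group.
\end{proof}

\begin{remark}
The usual obstacle to forming a quotient of a groupoid is that identifying
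objects creates new composable pairs, whose products are undefined. The
coordinates \eqref{eq:su} remove this obstacle: a composable pair is an
arbitrary triple $(y,v,w)$, so every composable pair in $H^{(n)}$ lifts to one
in $H$. This is why no skeleton is needed. Also, all arrows considered lie in
one chart, so it does not matter whether $G_1$ is Hausdorff.
\end{remark}

\subsection{\'Etaleness of open subgroupoids}

The next lemma extends the fact that an open subgroup has a discrete space of
cosets.

\begin{lemma}\label{lem:etale}
Let $H$ be an open subgroupoid of an $F$-Lie groupoid $G$. Then $|H|\to|G|$ is
\'etale.
\end{lemma}

\begin{proof}
By (R1) and (E1), it is enough to show that $P:=|H|\times_{|G|}G_0$ is \'etale
over $G_0$. We do so by gluing $P$ from open subsets of $G_0$.

Put $Q:=s^{-1}(H_0)$, an open subset of $G_1$. Sheafification is left exact,
so $P$ is the sheafification of the homotopy fiber product
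$S\mapsto H(S)\times_{G(S)}G_0(S)$. An object of this groupoid is an element
$g\in Q(S)$, and a morphism $g\to g'$ is an element $h\in H_1(S)$ with
$g=g'h$. There is at most one such $h$. Thus $P$ is the sheafification of the
presheaf of sets $S\mapsto Q(S)/{\sim}$, where
\begin{equation}\label{eq:cosets}
g\sim g'\iff t(g)=t(g')\ \text{ and }\ (g')^{-1}g\in H_1(S).
\end{equation}
In particular $Q\to P$ is surjective. The map $P\to G_0$ is induced by $t$.

Let $\sigma_i\colon V_i\to Q$ run through all continuous sections of $t|_Q$
over open subsets $V_i\subseteq G_0$. Each gives a map $V_i\to P$ over $G_0$.
The sets
\[
Q_i:=\{g\in Q\cap t^{-1}(V_i)\mid \sigma_i(t(g))^{-1}g\in H_1\}
\]
are open because $H_1$ is. They cover $Q$, since $Q_i$ contains the image of
$\sigma_i$ and the submersion $t$ has a local section through every point. By
\eqref{eq:cosets}, the map $Q_i\to P$ factors through $V_i$. Hence
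$\coprod V_i\to P$ is surjective.

By \eqref{eq:cosets} and left exactness again,
\[
V_{i_0}\times_P\dots\times_PV_{i_k}
=\{y\in V_{i_0}\cap\dots\cap V_{i_k}\mid
\sigma_{i_0}(y)^{-1}\sigma_{i_j}(y)\in H_1\text{ for all }j\},
\]
which is open in $G_0$. So each term of the \v{C}ech nerve of
$\coprod V_i\to P$ is a coproduct of open subsets of $G_0$. By (R2), (E2) and
(E3), $P$ is \'etale over $G_0$.
\end{proof}

\subsection{Profiniteness}

It remains to move the limit in Theorem~\ref{thm:standard} past the
realization.

\begin{proposition}\label{prop:limit}
Let $(H^{(n)})_{n\ge0}$ be a tower of finite groupoids, and let $H$ be its
limit in topological groupoids. Then
\[
|H|\simeq\varprojlim_n|H^{(n)}|.
\]
In particular $|H|$ is a light profinite anima.
\end{proposition}

\begin{proof}
Put $Y_n:=|H^{(n)}|$ and $Y:=\varprojlim Y_n$. The maps $H^{(n)}_0\to Y_n$
have as their limit a map $H_0\to Y$. \v{C}ech nerves commute with limits, so
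by (R1) the \v{C}ech nerve of $H_0\to Y$ is the nerve of $H$. By (R2), we only
have to show that $H_0\to Y$ is surjective.

Let $S\to Y$ be a map from a light profinite set. For each $n$, choose a
surjection $S_n\to S$ of light profinite sets such that $S_n\to Y_n$ lifts to
$H_0^{(n)}$. The fiber product of all the $S_n$ over $S$ is light profinite
and surjects onto $S$. Replacing $S$ by it, we may assume that every
$S\to Y_n$ lifts to $H_0^{(n)}$. These lifts need not be compatible.

Consider the tower $T_n:=S\times_{Y_n}H_0^{(n)}$ over $S$. The $n$th lift and
(R1) give an isomorphism
\[
T_n\cong S\times_{H_0^{(n)}}H_1^{(n)}
\]
over $S$. So $T_n$ is a light profinite set whose fibers over $S$ are finite
and nonempty. Therefore
\[
T:=\varprojlim_nT_n=S\times_YH_0
\]
is a light profinite set. It surjects onto $S$, because a tower of nonempty
finite sets has nonempty limit. The projection $T\to H_0$ is the required
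lift.
\end{proof}

\section{Proof of Conjecture 5.17}\label{sec:proof}

Theorem~A is contained in the case $F=\QQ_p$ of the following statement.

\begin{theorem}\label{thm:main}
Let $F$ be a nonarchimedean local field of residue characteristic $p$, and let
$X$ be an $F$-analytic smooth Artin stack. Then $L(X)$ has an \'etale cover by
light profinite anima. Each of them can be taken to be the limit of the
realizations of a tower of finite groupoids whose automorphism groups are
$p$-groups.
\end{theorem}

\begin{proof}
By \eqref{eq:presentation}, $L(X)\simeq|G|$ for an $F$-Lie groupoid $G$. For
each $x\in G_0$, let $H^x\subseteq G$ be an open subgroupoid as in
Theorem~\ref{thm:standard}. By Proposition~\ref{prop:limit}, $|H^x|$ is a
light profinite anima of the stated form. By Lemma~\ref{lem:etale}, the map
$|H^x|\to|G|$ is \'etale. The open sets $H_0^x$ cover $G_0$, so the composite
\[
\coprod_xH_0^x\longrightarrow G_0\longrightarrow|G|
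\]
is surjective. It factors through $\coprod_x|H^x|\to|G|$, which is therefore
surjective as well.
\end{proof}

\begin{remark}
As in \cite{Kaminski}, the cover comes from analytic stacks. Let $X_x$ be the
colimit in $\Sh(\Man_F)$ of the nerve of the compact Hausdorff Lie groupoid
$H^x$. Since $L$ preserves colimits, it carries $X_x\to X$ to $|H^x|\to|G|$.
\end{remark}

\end{document}
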